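\documentclass[twoside]{amsart}

\usepackage{amssymb}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ch}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Integer}{\mathbb{Z}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divis}{div}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}

\title[Non-vanishing of theta constants]
{Non-vanishing of theta constants \\ on curves of small gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

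\begin{document}

\begin{abstract}
A hyperelliptic curve of genus $g$ has only $\binom{2g+1}{g}$ non-zero theta constants,
so in large genus almost all of its $4^g$ half-periods are singular.
We prove that no other curve of gonality at most $9$ behaves in this way:
every such curve has at least $c\cdot 4^g$ non-zero theta constants, where $c>0$ is an absolute constant.
On every trigonal curve at least $7/8$ of the even theta constants are non-zero.
For tetragonal curves the asymptotic proportion is at least $3/4$, and this is best possible.
The expectation of Pareschi and Salvati Manni that hyperelliptic curves have the most vanishing theta constants
is thereby confirmed for gonality $3$, $4$, $5$, $7$ in all genera, and for gonality at most $9$ in large genus.
We also find the asymptotic number of vanishing theta constants on every double covering of a curve of genus $o(g)$.
\end{abstract}

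\maketitle

\section{Introduction}
Thomae's formula \cite{Tho} evaluates the theta constants of a hyperelliptic curve, and it also shows which of them are zero.
Exactly $\binom{2g+1}{g}\sim 2\cdot 4^g/\sqrt{\pi g}$ are not.
Almost all half-periods are singular, and their multiplicity is typically of order $\sqrt{g}$.
The lowest non-vanishing derivatives at these points are given by Bernatska's general Thomae formula \cite{Ber}.
Here we ask how many half-periods can be singular when the curve is not hyperelliptic.
A general curve has none, so the problem is to find a bound which holds for \emph{every} curve, however special.

The Thomae formulas for $\Integer_N$-curves \cite{BR,Nak,EKZ} do not answer this question.
They concern characteristics fixed by the covering group, and for odd $N$ only one half-period is fixed.
What is known comes from the theory of abelian varieties.
Marcucci and Pirola \cite{MP} showed that at least $2^g$ theta constants are non-zero.
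The bound was improved in \cite{APS}, and then Pareschi and Salvati Manni \cite{PS} obtained $3^g$,
which is attained by products of elliptic curves. This is an exponentially small part of $4^g$.
In the last section of \cite{PS} they suggest that the hyperelliptic value $\binom{2g+1}{g}$ is the minimum
for irreducible theta divisors, in particular for Jacobians.
In the opposite direction, Beauville \cite{Bea} studied characteristics invariant under an involution,
and found that about a quarter of the even theta constants of a bielliptic curve vanish.
As he notes, the largest number of vanishing theta constants on a non-hyperelliptic curve is classical for $g\leqslant 5$,
and little is known beyond that.

We show that a positive proportion of the theta constants is non-zero on every non-hyperelliptic curve of gonality at most $9$.
Higher gonality remains open.
For a covering of the line, Lazarsfeld \cite{Laz} used the curve of differences $x-y$ of points in a common fibre
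to estimate the Seshadri constant of the Jacobian.
We use the curve of all \emph{halves} of these differences.
It passes through each half-period about $2g$ times, and by a theorem of Fay \cite{Fay}
it meets the theta divisor there to order at least $m^2$, where $m$ is the multiplicity.
Counting intersections bounds the mean value of $m^2$, provided that the curve has no component inside the theta divisor.
For the hyperelliptic pencil this condition fails, and most of the proof is spent on controlling it in the other cases.

The plan is the following. Section~\ref{s:Prel} fixes notation, lists the results we quote, and proves three auxiliary lemmas.
Section~\ref{s:Main} contains the main theorem (Theorem~\ref{T:Main}) and its proof, which passes through
bounds for the mean square of the multiplicity (Theorems~\ref{T:Double} and~\ref{T:Mean}).
Section~\ref{s:Cor} gives applications to $\Integer_N$-curves, curves with an involution, and plane curves.
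Section~\ref{s:Concl} summarizes the results and explains where the method stops.

\section{Preliminaries}\label{s:Prel}
\subsection{Characteristics and multiplicities}
Curves are smooth, projective and connected, over $\Complex$.
Let $\C$ be a curve of genus $g\geqslant 2$ with canonical bundle $K$ and Jacobian $J$.
The Jacobian of another curve $\B$ is denoted by $J_\B$.
The \emph{gonality} of $\C$ is the least degree of a covering $\C\to\PP^1$.
Let
\[
\Theta=\{L\in\Pic^{g-1}(\C)\mid h^0(L)>0\}.
\]
Half-period characteristics are identified with line bundles $\delta$ such that $\delta^2\cong K$.
They form a set $\Ch$ of $4^g$ elements, on which the group $J[2]$ of points of order two acts simply transitively.
We identify $J[2]$ with $H_1(\C,\F_2)$ and with $H^1(\C,\F_2)$.
Orthogonal complements in $J[2]$ refer to the Weil pairing $e$, which is the intersection form.

The function $\theta[\delta](v)$ is a local equation of $\Theta$ at $\delta$. By Riemann's theorem it vanishes at $v=0$ to order
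\[
m(\delta)=h^0(\delta),
\]
the \emph{multiplicity} of $\delta$. A characteristic is even or odd together with $m(\delta)$,
and it is \emph{singular} if $m(\delta)\geqslant 2$. The number of non-zero theta constants is
\[
N(\C)=\#\{\delta\in\Ch\mid m(\delta)=0\}.
\]
The parity is a quadratic function on $\Ch$ with bilinear form $e$, see \cite{Mum1}, and
\begin{equation}\label{parity}
\sum_{\delta\in\Ch}(-1)^{m(\delta)}=2^g,\qquad
\sum_{\delta\in\Ch}(-1)^{m(\delta)+m(\delta\otimes\eta)}=0\quad\text{for } 0\neq\eta\in J[2].
\end{equation}

On a hyperelliptic curve the characteristics of multiplicity $m$ correspond to partitions of the branch points
into sets of sizes $g+1-2m$ and $g+1+2m$, see \cite{Mum3}. Hence in this case
\begin{equation}\label{hyper}
N(\C)=\binom{2g+1}{g},\qquad \sum_{\delta\in\Ch}m(\delta)^2=4^g\,\frac{g+1}{8}.
\end{equation}

\subsection{Correspondences}
By a \emph{correspondence} we mean a curve $\Gamma$ with two distinct non-constant maps $p,q\colon\Gamma\to\C$.
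Let $R=\sum\mu_w w$ be the pull-back to $\Gamma$ of the diagonal $\Delta\subset\C\times\C$, and let $n=\deg R$.
Let $d$ be the degree of the pull-back of the principal polarization under
\[
f\colon\Gamma\to J,\qquad f(t)=\OO\big(p(t)-q(t)\big).
\]
On $\C\times\C$ the difference map pulls the polarization back to $(g-1)(F_1+F_2)+\Delta$,
where $F_1$, $F_2$ are fibres of the two projections. Therefore
\begin{equation}\label{degree}
d=(g-1)(\deg p+\deg q)+n.
\end{equation}
When $n>0$ we put $\rho(\Gamma)=d/n$. The \emph{kernel} of $\Gamma$ is the group
\[
\K(\Gamma)=\{\eta\in J[2]\mid p^*\eta\cong q^*\eta\}.
\]

\subsection{Coverings}\label{ss:Cov}
Let $\pi\colon\C\to\B$ be a covering of degree $k$ of a curve of genus $\gamma$, with monodromy group $G\subset S_k$.
It is \emph{simply branched} if all local monodromies are transpositions.
A fibre is \emph{even} if all ramification indices in it are even.

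The normalizations of the components of $\C\times_\B\C$ other than $\Delta$ are called the \emph{correspondences of $\pi$}.
They are in bijection with the $G$-orbits of ordered pairs of distinct sheets.
Such an orbit is the set of edges of a graph on the $k$ sheets, and we say that $\Gamma$ is \emph{connecting} if this graph is connected.
In general the connected components of the graph are blocks for $G$.
So $\pi$ factors through a covering $\C\to\B'$ of which $\Gamma$ is a connecting correspondence.

The divisor $\C\times_\B\C-\Delta$ cuts out the ramification divisor on $\Delta$.
Summing over the correspondences of $\pi$ and using \eqref{degree}, we get
\begin{equation}\label{sums}
\sum n=2g-2-k(2\gamma-2),\qquad \sum d=2k(g-\gamma).
\end{equation}

\subsection{Quoted results}
Besides the standard theory of abelian varieties \cite{BL}, we use four facts.

\smallskip
(W) \emph{The Weil pairing} \cite{Howe}. If $\divis u=2E$ and $\divis u'=2E'$ on $\C$, then
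\[
e\big(\OO(E),\OO(E')\big)=\prod_{P\in\C}\frac{{u'}^{\,\ord_PE}}{u^{\ord_PE'}}(P).
\]

(R) \emph{Bundles of rank two} \cite{Ray}. Let $V$ be a semistable bundle of rank $2$ and degree $2\gamma-2$
on a curve $\B$ of genus $\gamma\geqslant 1$. Then $\{\alpha\in J_\B\mid h^0(V\otimes\alpha)>0\}$
is the support of a divisor whose class is twice the principal polarization.

\smallskip
(B) \emph{Invariant characteristics} \cite[Propositions 2, 3]{Bea}.
Let $\pi\colon\C\to\B$ be a double covering with $2r>0$ ramification points, so that $r=g-2\gamma+1$,
and write $\pi_*\OO=\OO\oplus M^{-1}$. The characteristics invariant under the involution are the bundles $\pi^*L(E)$,
where $E$ is a set of ramification points and $L^2\cong K_\B\otimes M(-\pi_*E)$.
Each comes from exactly two pairs $(L,E)$ and has multiplicity $h^0(L)+h^1(L)$.
There are $4^{g-\gamma}$ of them, and the even ones outnumber the odd ones by $2^g$.

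\smallskip
(P) \emph{Prym varieties} \cite{Mum2}. Let $\nu\colon\C'\to\C$ be the unramified double covering defined by $0\neq\eta\in J[2]$.
The polarization of $J_{\C'}$ restricts on the Prym variety $P$ to twice a principal polarization $\Xi$.
The map $\nu^*$ induces an isomorphism $\eta^\perp/\langle\eta\rangle\to P[2]$ which preserves the Weil pairings.
If $m(\delta)+m(\delta\otimes\eta)$ is even, then $\{\beta\in P\mid h^0(\nu^*\delta\otimes\beta)>0\}$ is a divisor of class $\Xi$.

\subsection{Auxiliary lemmas}
The first lemma is due to Fay \cite{Fay}. We include a short proof.
Here $\rmd v$ is the vector of normalized holomorphic differentials.

\begin{lemma}\label{L:Fay}
Let $x$, $y$ lie in a coordinate disc on $\C$. Then $\theta[\delta]\big(\frac12\int_y^x\rmd v\big)$,
where the path lies in the disc, is divisible by $(x-y)^{m(\delta)^2}$.
\end{lemma}
\begin{proof}
Put $m=m(\delta)$ and expand
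\[
\theta[\delta]\Big(t\int_y^x\rmd v\Big)=\sum_{l\geqslant 0}c_l(t,y)(x-y)^l,\qquad t\in\Complex.
\]
The integral is divisible by $x-y$, so $c_l$ is a polynomial in $t$ of degree at most $l$.
For an integer $j$ with $|j|<m$ we have $h^0(\delta(jx-jy))\geqslant m-|j|$.
By Riemann's theorem the left hand side vanishes at $t=j$ to order at least $m-|j|$, for all $x$ and $y$.
The same is then true of each $c_l$. Since $\sum_{|j|<m}(m-|j|)=m^2$, we get $c_l=0$ for $l<m^2$.
\end{proof}

The next lemma is a form of the arguments of \cite{MP,APS,PS}.

\begin{lemma}\label{L:Coset}
Let $(A,\Xi)$ be a principally polarized abelian variety.
\begin{itemize}
\item[(a)] An effective divisor of class $\Xi$, $2\Xi$ or $3\Xi$ contains no translate of $A[2]$.
\item[(b)] If $D\subset A[2]$ is isotropic, an effective divisor of class $\Xi$ contains no translate of $D^\perp$.
\end{itemize}
\end{lemma}
\begin{proof}
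Let $\varphi\colon A\to A'$ be an isogeny onto a principally polarized variety $(A',\Xi')$,
and let $L$ be a line bundle on $A$ with $\varphi^*\OO(\Xi')\otimes L^{-1}$ ample.
We claim that a non-zero section $s$ of $L$ cannot vanish on a coset $x+\ker\varphi$.

Let $L'$ be a translate of $\OO(\Xi')$. Then $H^0(\varphi^*L')=\bigoplus_\alpha H^0(L'\otimes\alpha)$,
where $\alpha$ runs over the kernel of $\varphi^*$ on $\Pic^0(A')$.
The summands are lines, and $\ker\varphi$ acts on them by distinct characters.
For general $L'$ no generator of a summand vanishes at $\varphi(x)$.
The generators then restrict on $x+\ker\varphi$ to non-zero multiples of distinct characters.
So no non-zero section of $\varphi^*L'$ vanishes on the coset.
Multiplying $s$ by a non-zero section of the ample bundle $\varphi^*L'\otimes L^{-1}$ proves the claim.

For (a) let $\varphi$ be multiplication by $2$, so that $\varphi^*\Xi'\equiv4\Xi$.
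For (b) note that $D^\perp$ contains a maximal isotropic subgroup $\Lambda$,
and that $A/\Lambda$ has a principal polarization which pulls back to $2\Xi$.
\end{proof}

\begin{lemma}\label{L:Three}
Let $(A,\Xi)$ be a principally polarized abelian variety, and let $\iota\colon J_\X\to A$ be an injective homomorphism
which pulls $\Xi$ back to three times the principal polarization of the Jacobian $J_\X$.
Then an effective divisor of class $\Xi$ contains no translate of the subgroup $(\iota J_\X[2])^\perp$ of $A[2]$.
\end{lemma}
\begin{proof}
Let $Q$ be the abelian subvariety complementary to $\iota J_\X$.
By \cite[Section 12.1]{BL} we have $Q\cap\iota J_\X=\iota J_\X[3]$, and $\Xi$ has type $(1,\dots,1,3,\dots,3)$ on $Q$.
The sum map $J_\X\times Q\to A$ has odd degree, so $(\iota J_\X[2])^\perp=Q[2]$.
It is enough to show that an arbitrary effective divisor $Z$ of class $\Xi$ does not contain $Q[2]$.

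First, $Z$ does not contain $Q$. Indeed, its pull-back to $J_\X\times Q$ is the divisor of a section of some $L_1\boxtimes L_2$.
Let $W\subset H^0(L_1)$ be the span of the restrictions of this section to the slices $J_\X\times\{y\}$.
The pull-back is invariant under translation by $(\epsilon,-\iota\epsilon)$ for $\epsilon\in J_\X[3]$.
Hence the non-zero space $W$ is stable under the theta group of $L_1$, and so $W=H^0(L_1)$.
Since $L_1$ has no base points, the section does not vanish identically on $\{0\}\times Q$.

Now take a symplectic basis $a_i$, $b_i$ of the lattice of $Q$, with products $d_i\in\{1,3\}$.
The sublattice spanned by all $(3/d_i)a_i$ and $b_i$ defines an isogeny $Q'\to Q$ of odd degree,
under which $Z|_Q$ pulls back to three times a principal polarization.
It maps $Q'[2]$ onto $Q[2]$, and Lemma~\ref{L:Coset}(a) applies.
\end{proof}

\section{Main Theorem}\label{s:Main}
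\begin{teo}[Non-vanishing theorem]\label{T:Main}
Let $\C$ be a non-hyperelliptic curve of genus $g$ and gonality $k\leqslant 9$.
\begin{itemize}
\item[(i)] We have $N(\C)\geqslant c\cdot4^g$, where $c>0$ is an absolute constant.
In particular $N(\C)>\binom{2g+1}{g}$ once $g$ exceeds an absolute constant.
\item[(ii)] Suppose that $k\in\{3,4,5,7\}$, or that $\C$ has a simply branched covering $\C\to\PP^1$ of degree $k$. Then
\begin{equation}\label{main}
N(\C)\geqslant\frac{10-k}{16}\,4^g.
\end{equation}
If moreover $k\leqslant 8$, then $N(\C)>\binom{2g+1}{g}$ whatever the genus.
\end{itemize}
\end{teo}

\begin{rem}
There are about $4^g/2$ even characteristics, so \eqref{main} corresponds to the proportion $(10-k)/8$ of them.
For $k=4$ the constant cannot be improved, see Corollary~\ref{C:Inv}.
\end{rem}

The proof takes the rest of this section.

\subsection{Halving a correspondence}
Let $\Gamma$ be a correspondence with $n>0$. Put
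\[
\widetilde\Gamma=\big\{(t,L)\in\Gamma\times\Pic^{g-1}(\C)\mid L^2\cong K\big(p(t)-q(t)\big)\big\}.
\]
This is an unramified Galois covering of $\Gamma$ with group $J[2]$, possibly disconnected.
It is the pull-back by $f$ of the doubling map, so its monodromy group is the image of $p_*-q_*$ on homology modulo~$2$.
By duality this group is
\[
H=\K(\Gamma)^\perp.
\]
The fibre of $\widetilde\Gamma$ over a point $w$ of $R$ is $\Ch$, and the connected components of $\widetilde\Gamma$ cut this fibre into the cosets of $H$.

Call a component \emph{regular} if its image in $\Pic^{g-1}(\C)$ is not contained in $\Theta$.
If one of its cosets contains a characteristic of multiplicity $0$, the component is regular.
The next proposition turns one such characteristic into many.

\begin{prop}\label{P:Count}
Let $\mathcal{U}$ be a union of regular components of $\widetilde\Gamma$, and let $\rho=\rho(\Gamma)$.
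There is a point $w$ of $R$ such that the fibre $U\subset\Ch$ of $\mathcal{U}$ over $w$ satisfies
\begin{gather}
\sum_{\delta\in U}m(\delta)^2\leqslant\frac{\rho}{4}\,|U|,\label{square}\\
\#\{\delta\in U\mid m(\delta)=0\}\geqslant\frac{10-\rho}{16}\,|U|+\frac38\sum_{\delta\in U}(-1)^{m(\delta)}.\label{count}
\end{gather}
In particular, if all components are regular, then
\begin{equation}\label{allreg}
N(\C)\geqslant\frac{10-\rho}{16}\,4^g+\frac38\,2^g.
\end{equation}
\end{prop}
\begin{proof}
Let $U_w$ be the fibre over $w$, and let $u=|U_w|$ be the degree of $\mathcal{U}$ over $\Gamma$.
The doubling map multiplies the polarization by $4$.
Hence $\Theta$ pulls back to an effective divisor of degree $ud/4$ on $\mathcal{U}$.
Near a point $(w,\delta)$ with $w$ in $R$, this divisor has the equation
\[
\theta[\delta]\Big(\frac12\int_{q(t)}^{p(t)}\rmd v\Big)=0.
\]
In a local coordinate $p(t)-q(t)$ vanishes to order $\mu_w$.
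By Lemma~\ref{L:Fay} the divisor has multiplicity at least $\mu_w m(\delta)^2$ at $(w,\delta)$. Therefore
\[
\sum_w\mu_w\sum_{\delta\in U_w}m(\delta)^2\leqslant\frac{ud}{4}.
\]
Since $\sum\mu_w=n$, inequality \eqref{square} holds for some $w$.

The expression $\frac58+\frac38(-1)^m-\frac14m^2$ equals $1$ for $m=0$, vanishes for $m=1,2$, and is negative for $m\geqslant3$.
Summing it over $U$ gives \eqref{count}. For \eqref{allreg} take $U=\Ch$ and use \eqref{parity}.
\end{proof}

\subsection{Double coverings}
\begin{teo}\label{T:Double}
Let $\pi\colon\C\to\B$ be a ramified double covering of a curve of genus $\gamma\geqslant1$, and put $r=g-2\gamma+1$.
Let $\Ch'$ be the set of the $4^g-4^{g-\gamma}$ characteristics which are not invariant under the involution $\sigma$. Then
\[
\sum_{\delta\in\Ch'}m(\delta)^2\leqslant\frac{g-\gamma}{2r}\,|\Ch'|,\qquad
\#\{\delta\in\Ch'\mid m(\delta)=0\}\geqslant\Big(\frac12-\frac{\gamma-1}{8r}\Big)|\Ch'|.
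\]
\end{teo}
\begin{proof}
The correspondence of $\pi$ is the graph of $\sigma$, and $\rho=2(g-\gamma)/r$ by \eqref{sums}.
As $\pi$ is ramified, $\pi^*$ is injective and $\Nm\colon J[2]\to J_\B[2]$ is surjective.
So $H=(1+\sigma)J[2]=\pi^*J_\B[2]$.

With $M$ as in (B) we have $K=\pi^*(K_\B\otimes M)$ and $\det\pi_*L=\Nm L\otimes M^{-1}$.
For $(t,L)\in\widetilde\Gamma$ we have $(\Nm L)^2=\Nm K=(K_\B\otimes M)^2$. Hence
\[
\eta(L)=\det\pi_*L\otimes K_\B^{-1}
\]
lies in $J_\B[2]$, and is constant on each component. For $\delta\in\Ch$ we find
$\pi^*\eta(\delta)=\delta^{-1}\otimes\sigma^*\delta$. Thus $\delta\in\Ch'$ if and only if $\eta(\delta)\neq0$.
Let $\mathcal{U}$ be the union of the components on which $\eta\neq0$. Its fibre over each point of $R$ is $\Ch'$.

Let $\delta\in\Ch'$ and $V=\pi_*\delta$. By duality for $\pi$, the trace gives a non-degenerate symmetric pairing $V\otimes V\to K_\B$.
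A line subbundle $A\subset V$ of degree at least $\gamma$ would be isotropic, because $\deg A^2>\deg K_\B$.
Then $V/A\cong K_\B\otimes A^{-1}$ and $\eta(\delta)=0$, which is false. So $V$ is semistable.
By (R) and Lemma~\ref{L:Coset}(a) there is $\alpha\in J_\B[2]$ with
\[
m(\delta\otimes\pi^*\alpha)=h^0(V\otimes\alpha)=0.
\]
Hence every component of $\mathcal{U}$ is regular.
By (B) and \eqref{parity}, the set $\Ch'$ has equally many even and odd elements.
Proposition~\ref{P:Count} now gives both inequalities, since $(10-\rho)/16=\frac12-\frac{\gamma-1}{8r}$.
\end{proof}

\subsection{The kernel of a correspondence}
Let $\pi\colon\C\to\B$ be a covering of degree~$k$, and let $\Pi$ be the fundamental group of the complement of its branch points.
Denote by $\Pi_i\subset\Pi$ and $G_i\subset G$ the stabilizers of the sheet $i$, and by $\Pi_0$ the kernel of $\Pi\to G$.
A class $\eta\in J[2]$ defines characters $\varepsilon_i\colon\Pi_i\to\{\pm1\}$, which satisfy
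\begin{equation}\label{conj}
\varepsilon_{s(i)}(sus^{-1})=\varepsilon_i(u),\qquad s\in\Pi,\ u\in\Pi_i.
\end{equation}
Since $\eta$ is unramified on $\C$, a small loop $u$ around a branch point satisfies
\begin{equation}\label{unram}
\varepsilon_i(u^l)=1,\quad\text{where $l$ is the length of the cycle of $u$ through $i$}.
\end{equation}

Let $D(\pi)\subset J[2]$ be the group of those $\eta$ for which $\varepsilon_1$ extends to a character $\chi\colon\Pi\to\{\pm1\}$.
By \eqref{unram} such a $\chi$ is ramified only at points with even fibre.
Equivalently, $D(\pi)$ consists of the classes $\OO(E)$ with $2E=\divis(u\circ\pi)$ for a rational function $u$ on $\B$.
If $\B=\PP^1$, these classes $\eta_S$ are indexed by the sets $S$ of even fibres with $|S|$ even.
In particular $D(\pi)=0$ when $\B=\PP^1$ and there are no even fibres.

\begin{lemma}\label{L:Pairing}
Let $k$ be even, and let $\eta,\eta'\in D(\pi)$ come from functions $u,u'$ on $\B$.
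Then $e(\eta,\eta')=(-1)^{jk/2}$, where $j$ is the number of points at which both $u$ and $u'$ have odd order.
In particular $D(\pi)$ is isotropic if $4\mid k$.
\end{lemma}
\begin{proof}
Let $c_bz^{s_b}$ and $c'_bz^{s'_b}$ be the leading terms of $u$ and $u'$ at $b\in\B$.
A point over $b$ with ramification index $l$ contributes $(c'_b)^{s_bl/2}c_b^{-s'_bl/2}$ to the product in (W). Therefore
\[
e(\eta,\eta')=\Big(\prod_b(c'_b)^{s_b}c_b^{-s'_b}\Big)^{k/2}.
\]
By Weil reciprocity the inner product equals $\prod_b(-1)^{s_bs'_b}=(-1)^j$.
\end{proof}

Now let $\Gamma$ be a connecting correspondence of $\pi$, and let $\eta\in\K(\Gamma)$.
This means that $\varepsilon_i=\varepsilon_j$ on $\Pi_i\cap\Pi_j$ for each edge $(i,j)$.
So all $\varepsilon_i$ have the same restriction $\varepsilon_0$ to $\Pi_0$, and by \eqref{conj} it is invariant under conjugation.
Its transgression defines a homomorphism
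\[
o\colon\K(\Gamma)\to H^2(G,\F_2),
\]
and $o(\eta)=0$ if and only if $\varepsilon_0$ extends to a character $\Pi\to\{\pm1\}$.
If $\varepsilon_0\neq1$, then $o(\eta)$ is the class of the central extension $\widehat G=\Pi/\ker\varepsilon_0$ of $G$ by $\{\pm1\}$.
Each $\varepsilon_i$ is then a character of the preimage of $G_i$ in $\widehat G$, with $\varepsilon_i(-1)=-1$.
So the extension splits over $G_i$. In particular, an involution in $G$ which fixes a sheet lifts to involutions in $\widehat G$.

\begin{lemma}\label{L:Kernel}
Let $\Gamma$ be a connecting correspondence of $\pi$, with kernel $\K$.
Then $\K\cap D(\pi)$ has index at most $|H^2(G,\F_2)|\cdot|\Hom(G_1,\{\pm1\})|$ in $\K$.
If every character $G_1\to\{\pm1\}$ extends to a character $G\to\{\pm1\}$, then $\ker o\subset D(\pi)$.
\end{lemma}
\begin{proof}
If $o(\eta)=0$, extend $\varepsilon_0$ to $\chi\colon\Pi\to\{\pm1\}$.
Then $\varepsilon_1\chi$ is a character of $G_1$, well defined modulo restrictions of characters of $G$.
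Its class depends additively on $\eta$, and vanishes exactly when $\eta\in D(\pi)$.
\end{proof}

\subsection{Mean square of the multiplicity}
\begin{teo}\label{T:Mean}
Let $\pi\colon\C\to\B$ be a ramified covering of degree $k\geqslant3$ of a curve of genus $\gamma$.
Assume one of the following:
\begin{itemize}
\item[(a)] $k=3$;
\item[(b)] $\B=\PP^1$ and $k$ is prime;
\item[(c)] $\B=\PP^1$ and $\pi$ is simply branched;
\item[(d)] $\B=\PP^1$, $k=4$, and $G$ is $S_4$ or $A_4$.
\end{itemize}
Then for each correspondence $\Gamma$ of $\pi$ with $n>0$ all components of $\widetilde\Gamma$ are regular, and
\begin{equation}\label{mean}
\sum_{\delta\in\Ch}m(\delta)^2\leqslant4^{g-1}\,\frac{k(g-\gamma)}{g-1-k(\gamma-1)}.
\end{equation}
\end{teo}
\begin{proof}
By \eqref{sums} some correspondence has $n>0$ and $\rho\leqslant k(g-\gamma)/(g-1-k(\gamma-1))$.
So \eqref{mean} follows from the first assertion and \eqref{square}.
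By Lemma~\ref{L:Coset}(b), the first assertion holds whenever $\K=\K(\Gamma)$ is isotropic.

If $\eta$ lies in the kernels of all correspondences of $\pi$, then
\begin{equation}\label{norm}
\pi^*\Nm\eta=\eta\otimes\bigotimes_\Gamma\Nm_p(q^*\eta)=\eta\otimes\bigotimes_\Gamma\Nm_p(p^*\eta)=\eta^k.
\end{equation}

(a) There is one correspondence, or there are two which differ by interchanging $p$ and $q$ and so have the same kernel.
Then \eqref{norm} gives $\K\subset\pi^*J_\B[2]$. A ramified triple covering has no unramified subcovering of degree greater than one,
so $\pi^*$ is injective. It multiplies the polarization by $3$.
By Lemma~\ref{L:Three}, each coset of $H\supset(\pi^*J_\B[2])^\perp$ contains a characteristic of multiplicity~$0$.

(b) We show that $\K=0$. By Burnside's theorem, $G$ is doubly transitive or is a group $\F_k\rtimes G_1$ of affine maps of $\F_k$.
In the first case there is one correspondence, and \eqref{norm} applies.
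In the second case $\Gamma$ is connecting, because $k$ is prime.
The class $o(\eta)$ vanishes on the subgroup $G_1$ of odd index, so it is zero.
Characters of $G_1$ extend to $G$, and Lemma~\ref{L:Kernel} gives $\K\subset D(\pi)=0$.

(c), (d) First let $G=S_k$, which includes case (c). There is one correspondence, and all pairs of sheets are edges.
We show that $o=0$. Let $\eta\in\K$ with $\varepsilon_0\neq1$. Transpositions fix a sheet, so they lift to involutions in $\widehat G$.
If $s$ and $s'$ are lifts of $(12)$ and $(34)$, then
\[
\varepsilon_2(ss's^{-1})=\varepsilon_1(s')=\varepsilon_2(s').
\]
As $ss's^{-1}=\pm s'$, the two lifts commute. The same holds for any two disjoint transpositions.
Lifts $s_i$ of $(i,i+1)$ satisfy $(s_is_{i+1})^3=\pm1$, and we can choose their signs one after another to get $+1$.
They then satisfy the Coxeter relations, so the extension splits.
By Lemma~\ref{L:Kernel}, $\K\subset D(\pi)$.
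This group is zero in case (c), and it is isotropic for $k=4$ by Lemma~\ref{L:Pairing}.

Finally let $G=A_4$. Again there is one correspondence. Here $G_1$ has order $3$, so $\ker o\subset D(\pi)$.
The group $H^2(A_4,\F_2)$ has order $2$. Its non-zero class is $SL_2(\F_3)$, in which involutions of $A_4$ lift to elements of order $4$.
If there is an even fibre, its monodromy is an involution, and by \eqref{unram} it lifts to an involution.
Then $o=0$, and $\K\subset D(\pi)$ is isotropic.
If there is none, then $D(\pi)=0$ and $|\K|\leqslant2$, so $\K$ is isotropic again.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Main}(ii)}
Let $\pi\colon\C\to\PP^1$ have degree $k$, and be simply branched if $k\in\{6,8,9\}$.
We claim that one of the following holds.
\begin{itemize}
\item[(A)] There is a correspondence with $\rho\leqslant kg/(g+k-1)$ for which all components of $\widetilde\Gamma$ are regular.
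\item[(A$'$)] $k=4$, and $\C$ is a double covering of a curve of genus $\gamma$ with $1\leqslant\gamma\leqslant g/3$.
\end{itemize}

Theorem~\ref{T:Mean} and \eqref{sums} give (A), unless $k=4$ and $\pi$ is a composition of double coverings $\C\to\X\to\PP^1$.
Consider this case, and suppose that (A$'$) fails. As $\C$ is not hyperelliptic, the genus $\gamma$ of $\X$ exceeds $g/3$.
The group $G$ is not the Klein group, since the genera of the three quotients would add up to $g$.
The covering $\C\to\X$ has $2g-4\gamma+2<2\gamma+2$ branch points, so it is unramified over some ramification point of $\X\to\PP^1$.
The corresponding local monodromy is a double transposition which interchanges the two blocks.
Hence $G$ is not cyclic either, and it is dihedral of order $8$.

Let the blocks be $\{1,3\}$ and $\{2,4\}$, and let $\Gamma$ be the correspondence with edge $(1,2)$.
It is connecting, and $\deg p=\deg q=2$. The only other correspondence is that of $\C\to\X$.
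So \eqref{sums} gives $n=4\gamma+4$, and by \eqref{degree}
\[
\rho=\frac{g+\gamma}{\gamma+1}\leqslant\frac{4g}{g+3}.
\]
Let $\eta\in\K(\Gamma)$ with $\varepsilon_0\neq1$. Let $s\in\widehat G$ lift $(24)$, and let $s'$ lift the double transposition found above.
Both are involutions, the second by \eqref{unram}. The element $t=ss'$ lifts a $4$-cycle, and $sts=t^{-1}$.
The local monodromies generate $G$, so one of them is odd.
If it is a $4$-cycle, then $t^4=1$ by \eqref{unram}.
If it is a transposition, we may assume it is $(24)$, and \eqref{unram} gives $\varepsilon_1(s)=\varepsilon_3(s)$.
By \eqref{conj}, $\varepsilon_3(t^2st^{-2})=\varepsilon_1(s)=\varepsilon_3(s)$. So $t^2$ commutes with $s$, and again $t^4=1$.
Thus $s$ and $s'$ generate a dihedral group of order $8$, and the extension splits.
The non-trivial character of $G_1=\langle(24)\rangle$ extends to the sign character.
By Lemmas~\ref{L:Kernel} and~\ref{L:Pairing}, $\K(\Gamma)$ is isotropic, and Lemma~\ref{L:Coset}(b) gives (A). The claim is proved.

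\smallskip
Put $b_g=\binom{2g+1}{g}/4^g$. This sequence decreases, and $b_g<2/\sqrt{\pi(g+1)}$.

In case (A), inequality \eqref{allreg} gives $N(\C)\geqslant f_k(g)4^g+\frac38 2^g$, where
\[
f_k(g)=\frac58-\frac{kg}{16(g+k-1)}=\frac{10-k}{16}+\frac{k(k-1)}{16(g+k-1)}.
\]
This proves \eqref{main}. The function $f_k(g)$ decreases in $k$, and the gonality is at most $(g+3)/2$.
So for the last assertion it is enough to take $k=\min\big(8,[(g+3)/2]\big)$.
For $g=3$ we get $N(\C)\geqslant35.8>35$. For $4\leqslant g\leqslant15$ the values are as follows,
with $f_k(g)$ rounded down and $b_g$ rounded up.
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|cccccccccccc}
g&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
f_k(g)&.500&.468&.458&.426&.416&.383&.375&.341&.333&.300&.291&.284\\
b_g&.493&.452&.419&.393&.371&.353&.337&.323&.310&.299&.289&.280
\end{array}
\]
For $g\geqslant16$ we have
\[
f_8(g)=\frac18+\frac{7}{2(g+7)}\geqslant\frac{\sqrt7}{2\sqrt{g+7}}>\frac{2}{\sqrt{\pi(g+1)}}>b_g.
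\]

In case (A$'$) we have $r\geqslant\gamma+1$, and Theorem~\ref{T:Double} gives
\[
\frac{N(\C)}{4^g}\geqslant\big(1-4^{-\gamma}\big)\Big(\frac38+\frac{1}{4(\gamma+1)}\Big)\geqslant\frac38.
\]
This is \eqref{main}, and $3/8>b_g$ for $g\geqslant8$. There remain the genera $5$, $6$, $7$, where $\gamma\leqslant2$.
If $\gamma=2$, then $g\geqslant6$, and the middle expression equals $55/128>b_6$.
If $\gamma=1$, we add invariant characteristics. In (B), each set $E$ of $r=g-1$ points gives four bundles $L$ of degree $0$,
and at least three of them are non-trivial. Hence
\[
N(\C)\geqslant\frac38\,4^g+\frac32\binom{2g-2}{g-1}.
\]
For $g=5,6,7$ this equals $489$, $1914$, $7530$, while $\binom{2g+1}{g}$ equals $462$, $1716$, $6435$. \qed

\subsection{Proof of Theorem~\ref{T:Main}(i)}
In this proof ``bounded'' means bounded by an absolute constant.
By \eqref{sums}, a covering $\C\to\PP^1$ of degree $k$ has a correspondence $\Gamma$ with $n>0$ and $\rho<9$.
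As explained in Section~\ref{ss:Cov}, $\Gamma$ is a connecting correspondence of a covering $\pi\colon\C\to\B$
whose degree $a\geqslant2$ divides $k$. This covering is ramified, since $n>0$.
If $a\geqslant5$, then $a=k$ and $\B=\PP^1$.

If $a=2$, then $\B$ has positive genus, and the proof of Theorem~\ref{T:Double} gives $N(\C)\geqslant\frac1{16}\cdot\frac34\cdot4^g$.
If $a=3$, then Theorem~\ref{T:Mean}(a) and \eqref{allreg} give $N(\C)\geqslant4^g/16$.

For $a\geqslant4$ we shall find a subgroup $D'\subset D(\pi)$ of bounded index such that
\begin{itemize}
\item[($*$)] $|D'|/2^g$ is bounded, and at least half of the cosets of $D'^\perp$ in $\Ch$ contain a characteristic of multiplicity $0$.
\end{itemize}

If $a\in\{5,7,9\}$, then $D(\pi)=0$. If $a\in\{4,8\}$, then $D(\pi)$ is isotropic by Lemma~\ref{L:Pairing}.
In both cases $D'=D(\pi)$ satisfies $(*)$ by Lemma~\ref{L:Coset}(b).

Let $a=6$, and let $s$ be the number of even fibres. Then $3s\leqslant2g+10$ and $|D(\pi)|\leqslant2^s$.
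If $s\leqslant12$, take $D'=0$. Otherwise fix $11$ even fibres, and consider the sets $T$ of even fibres
which contain all the others and have $|T|$ even. There are $2^{10}>|G|$ such sets.
So we can choose $T$ such that the double covering $\X\to\PP^1$ branched at $T$ is not a subcovering of the Galois closure of $\pi$.
Put
\[
D'=\{\eta_S\mid S\subset T,\ |S|\text{ even}\}.
\]
This subgroup has index at most $2^{11}$ in $D(\pi)$, and $D'\subset\eta_T^\perp$ by Lemma~\ref{L:Pairing}.

The normalization $\C'$ of $\C\times_{\PP^1}\X$ is connected, and $\nu\colon\C'\to\C$ is the unramified double covering defined by $\eta_T$.
Let $\varphi\colon\C'\to\X$ be the other projection, of degree $6$.
The involution of $\X$ acts as $-1$ on $J_\X$, so $\varphi^*$ maps $J_\X$ into the Prym variety $P$.
By (P) it pulls $\Xi$ back to three times the principal polarization. Hence $\ker\varphi^*\subset J_\X[3]$.
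If this kernel were non-zero, $\varphi$ would factor through an unramified cyclic triple covering of $\X$.
The Galois closure of $\C'$ over $\PP^1$ has group $G\times\Integer/2$,
so that covering would be the base change of a cyclic triple covering of $\PP^1$.
This is impossible, because ramification of index $3$ survives a base change of degree $2$.
Thus $\varphi^*$ is injective.
Also $\varphi^*J_\X[2]=\nu^*D'$, since $J_\X[2]$ consists of the classes defined by the even subsets of $T$.

By \eqref{parity}, the sum $m(\delta)+m(\delta\otimes\eta_T)$ is even for half of all $\delta$.
For such $\delta$, Lemma~\ref{L:Three} and (P) give $\beta\in P[2]$, orthogonal to $\nu^*D'$, with $h^0(\nu^*\delta\otimes\beta)=0$.
By (P) we have $\beta=\nu^*\alpha$ with $\alpha\in D'^\perp$. Then $m(\delta\otimes\alpha)=0$, which proves $(*)$ for $a=6$.

\smallskip
It remains to count. Let $\K=\K(\Gamma)$ and $H=\K^\perp$.
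By Lemma~\ref{L:Kernel} the index $I=[\K:\K\cap D']$ is bounded.
Hence $|\K|/2^g$ is bounded, and so is $2^g/|H|$.
The group $(\K\cap D')^\perp$ contains $D'^\perp$, and it contains $H$ with index $I$.
By $(*)$, at least the fraction $1/(2I)$ of the cosets of $H$ contain a characteristic of multiplicity $0$.
So at least this fraction of the components of $\widetilde\Gamma$ is regular.

Apply Proposition~\ref{P:Count} to the union of all regular components. The set $U$ is a union of cosets of $H$.
By \eqref{parity},
\[
\sum_{Z\in\Ch/H}\Big(\sum_{\delta\in Z}(-1)^{m(\delta)}\Big)^2
=\sum_{\eta\in H}\sum_{\delta\in\Ch}(-1)^{m(\delta)+m(\delta\otimes\eta)}=4^g.
\]
There are $4^g/|H|$ cosets, so the Cauchy--Schwarz inequality bounds the last sum in \eqref{count}
by $4^g|H|^{-1/2}$ in absolute value. Therefore
\[
N(\C)\geqslant4^g\Big(\frac{1}{32I}-\frac{3}{8\sqrt{|H|}}\Big).
\]
This proves (i) for $g$ larger than an absolute constant.
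For smaller $g$ it suffices that $N(\C)\geqslant1$, which follows from Lemma~\ref{L:Coset}. \qed

\section{Corollaries and applications}\label{s:Cor}
\subsection{$\Integer_N$-curves and other coverings of the line}
Theorem~\ref{T:Mean} puts no upper limit on the degree, and it also controls the odd characteristics.

\begin{cor}\label{C:Prime}
Let $\C\to\PP^1$ be a covering of degree $k\geqslant3$ which is simply branched or has prime degree. Then
\begin{itemize}
\item[(a)] at most $(k-2)/8$ of the even characteristics are singular;
\item[(b)] at most $(k-2)/16$ of the odd characteristics are singular;
\item[(c)] at most $k/(4m^2)$ of all characteristics have multiplicity $m$ or more, for $m\geqslant 1$.
\end{itemize}
\end{cor}
\begin{proof}
Part (c) follows from \eqref{mean}. Let $v_+$ and $v_-$ be the numbers of singular even and singular odd characteristics.
Subtracting from \eqref{mean} the number $(4^g-2^g)/2$ of odd characteristics, we get
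\[
4v_++8v_-\leqslant4^{g-1}\Big(k-2-\frac{k(k-1)}{g+k-1}\Big)+2^{g-1}\leqslant\frac{k-2}{4}\,(4^g-2^g).
\]
The last step uses $(k-1)2^g\geqslant g+k-1$. This gives (a) and (b).
\end{proof}

\begin{exam}
Let $\C$ be any curve $y^N=\prod(x-e_j)^{l_j}$ of genus at least $2$, with $N$ an odd prime.
The mean square of the multiplicity is less than $N/4$, for any number and position of the branch points.
For $N=2$ it equals $(g+1)/8$ by \eqref{hyper}.
When $N=3$, at least $7/8$ of the even theta constants and at least $15/16$ of the gradients of the odd theta functions at zero do not vanish.
For $N=5$ these proportions are $5/8$ and $13/16$.
\end{exam}

\subsection{Curves with an involution}
Beauville's count of invariant characteristics gives a lower bound for the number of vanishing theta constants on a double covering.
It turns out to be asymptotically exact for every such curve.

\begin{cor}\label{C:Inv}
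Let $\C$ be a ramified double covering of a curve of genus $\gamma\geqslant1$, and let $r=g-2\gamma+1$. Then
\[
-\frac{\gamma-1}{8r}\leqslant\frac{N(\C)}{4^g}-\frac{1-4^{-\gamma}}{2}\leqslant\frac{2\cdot4^{-\gamma}}{\sqrt{\pi r}}.
\]
If $g\to\infty$ and $\gamma=o(g)$, the proportion of the even theta constants which vanish is $4^{-\gamma}+o(1)$.
For each $\epsilon>0$ we have $N(\C)>\binom{2g+1}{g}$ whenever $\gamma\leqslant(\frac49-\epsilon)g$ and $g$ is large enough.
\end{cor}
\begin{proof}
The lower bound follows from Theorem~\ref{T:Double}. For the upper bound, recall that half of $\Ch'$ is odd.
By (B), an invariant characteristic of multiplicity $0$ has $|E|=r$.
So there are at most $\frac12\binom{2r}{r}4^\gamma\leqslant2\cdot4^{g-\gamma}/\sqrt{\pi r}$ of them.
For the last assertion, the factor $\frac12-\frac{\gamma-1}{8r}=\frac{4g-9\gamma+5}{8r}$ in Theorem~\ref{T:Double} is at least $\epsilon$.
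\end{proof}

Bielliptic curves of genus $g\geqslant5$ have gonality $4$, and for them $N(\C)/4^g\to3/8$.
This shows that \eqref{main} is sharp for $k=4$. Corollary~\ref{C:Inv} itself needs no assumption on the gonality.

\begin{exam}
Equality can hold in Theorem~\ref{T:Double} when $\gamma>1$.
Let $\C$ be the curve $y^2=\prod_{j=1}^6(x^2-e_j^2)$ of genus $5$, with $\sigma(x,y)=(-x,y)$. Then $\gamma=r=2$.
The theorem allows at most $(4^5-4^3)/16=60$ singular even characteristics which are not invariant.
There are $66$ characteristics of multiplicity $2$, one for each pair of branch points,
and exactly the $6$ pairs $\{e_j,-e_j\}$ are invariant.
\end{exam}

\subsection{Plane curves}
For a smooth plane curve, the characteristics of multiplicity $0$ correspond to the ways of writing its equation
as the determinant of a symmetric matrix of linear forms, up to equivalence \cite[Section 4]{Bea2}.

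\begin{cor}
Every smooth plane curve of degree $d$ with $4\leqslant d\leqslant10$ has at least
\[
\frac{11-d}{8}\,2^{g-1}(2^g+1),\qquad g=\binom{d-1}{2},
\]
inequivalent symmetric determinantal representations.
\end{cor}
\begin{proof}
A general point of the curve lies on no multiple or inflectional tangent line.
Projection from it is a simply branched covering of degree $d-1$. Apply Corollary~\ref{C:Prime}(a).
\end{proof}

\section{Conclusion and discussion}\label{s:Concl}
On a hyperelliptic curve of large genus the derivative formulas of \cite{Ber} are needed at almost every half-period.
Theorem~\ref{T:Main} shows that, among curves of gonality at most $9$, this property singles out the hyperelliptic ones.
For all other such curves the lower bound $3^g$ of \cite{PS} is replaced by a \emph{positive proportion of $4^g$}.
The maximality of the hyperelliptic count, suggested in \cite{PS}, follows for these curves in large genus,
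and in every genus when the gonality is $3$, $4$, $5$ or $7$.
For double coverings of curves of genus $o(g)$, the invariant characteristics of \cite{Bea}
account for all but $o(4^g)$ of the vanishing even theta constants (Corollary~\ref{C:Inv}).

The question of \cite{PS} is not settled here for arbitrary curves, and the restriction on the gonality comes from the method.
If every odd characteristic had multiplicity $1$ and every even one had multiplicity $2$, the mean square would be about $5/2$.
Inequality \eqref{square} excludes this only when $\rho<10$.
We expect that $N(\C)\geqslant(\frac38-o(1))4^g$ for all non-hyperelliptic curves,
so that bielliptic curves are asymptotically extremal among them.

\end{document}
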